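\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathscr C}
\newcommand{\cS}{\mathscr S}

\title[Linear forms of maximal complexity by counting]
{Linear forms of maximal complexity:\\ a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaminski, Shparlinski and Waldschmidt have described sets of $m$ integer
linear forms in $n$ variables which cannot be evaluated with fewer than
$m(n-1)$ additions. We prove their theorem, under weaker hypotheses, by
counting one finite set of integers in two ways.
\end{abstract}

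\maketitle

\section{Introduction}

\subsection{Motivation and background}
An $m\times n$ matrix $\Omega=(\omega_{s,t})$ defines the linear forms
\begin{equation}
\label{eq: forms}
\omega_{s,1}x_1+\cdots+\omega_{s,n}x_n,\qquad s=1,\ldots,m.
\end{equation}
Its \emph{complexity} $\cC(\Omega)$ is the least number of additions with
which a linear algorithm evaluates all of them, multiplications by constants
being free. Treating the forms one at a time gives $\cC(\Omega)\le m(n-1)$.

This bound is attained when the entries are algebraically independent,
see~\cite[Section~5.2]{BCS}. To attain it with explicit integers one needs a
quantitative substitute for independence, an idea which goes back to the work
of Strassen~\cite{Str} on polynomials. Kaminski and Shparlinski~\cite{KS} have
found such integers, of triple exponential size in $mn$, by means of an
effective Lindemann--Weierstrass theorem. Kaminski, Shparlinski and
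Waldschmidt~\cite{KSW} have then brought the size down to double exponential.

The proof in~\cite{KSW}, which is the only earlier proof of this result known
to us, starts by writing the $mn$ entries of a matrix with
$\cC(\Omega)<m(n-1)$ as polynomials in fewer than $mn$ parameters. Three
further steps follow. Perron's theorem supplies an algebraic relation of
bounded degree between these polynomials. A height estimate for products,
Cramer's rule and Hadamard's inequality turn it into a relation of bounded
height. Finally, an induction based on a bound for polynomial roots shows that
rapidly growing integers satisfy no such relation.

\subsection{New proof}
We keep the parametrization and replace the three subsequent steps by a direct
count. The argument quotes no earlier result, and the only arithmetic fact
behind it is that an integer has a unique expansion in a given base.

Here is the statement of~\cite[Theorem~1.1]{KSW}.

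\begin{theorem}
\label{thm: KSW}
Let $N=mn$. Suppose that the entries of an $m\times n$ matrix $\Omega$, taken
in some order, are integers $a_1,\ldots,a_N$ with
\begin{align*}
&\tfrac12 N^{N^{N^2}}<a_1\le N^{N^{N^2}},\\
&N^{\ell N^{N^2+\ell N-\ell}}\le a_\ell\le
 N^{\ell N^{N^2+\ell N-\ell}+N^{N^2}},\qquad \ell=2,\ldots,N-1,\\
&N^{N^{2N^2-N+1}}\le a_N.
\end{align*}
Then $\cC(\Omega)=m(n-1)$.
\end{theorem}

The count gives a more general result, in which each entry is only compared
with the previous one.

\begin{theorem}
\label{thm: growth}
Let $N=mn$ and $d=N^{N-1}$. Suppose that the entries of an $m\times n$ matrix
$\Omega$, taken in some order, are integers $a_1,\ldots,a_N$ with
\begin{equation}
\label{eq: growth}
a_1\ge 2^{N^{2N+1}}\qquad\text{and}\qquad
a_{\ell+1}\ge a_\ell^d,\quad \ell=1,\ldots,N-1.
\end{equation}
Then $\cC(\Omega)=m(n-1)$ over every field of characteristic zero.
\end{theorem}

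With equalities in~\eqref{eq: growth}, the largest entry is $2^{N^{N^2+2}}$.
For comparison, in the smaller example of~\cite[Theorem~B.2]{KSW} it is
$N^{N^{2N^2-2N+1}}$.

The idea of bounding the complexity of a matrix by counting the distinct sums
of products of its entries is due to Shoup and Smolensky~\cite{SS}. It is
also used by Kumar and Volk~\cite[Section~2]{KV}, and a related count of
sumsets, based on digit expansions, appears in recent work of
Narayanan~\cite{Nar}. These papers obtain asymptotic lower bounds for circuits
of restricted depth. Our contribution is a form of the count which is precise
enough to detect the saving of a single addition. For this we admit all
products with exponents below $d$ and all coefficients from $0$ to $a_1-1$,
and we bound the degree in each parameter separately.

Section~\ref{sec: background} fixes the model of computation and gives the
parametrization. Both theorems are proved in Section~\ref{sec: proof}, and
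Section~\ref{sec: remark} relates the count to annihilating polynomials.

\section{Background on linear algorithms}
\label{sec: background}

\subsection{The model}
Let $\F$ be a field of characteristic zero, for instance $\Q$; we regard the
integers as a subset of $\F$. A \emph{linear algorithm} with $C$ additions is
a list of linear forms $u_{1-n},\ldots,u_C$ which begins with the
indeterminates $x_1,\ldots,x_n$ and continues by the rule
\[
u_i=\alpha_iu_{j_i}+\beta_iu_{k_i},\qquad i=1,\ldots,C,
\]
where $\alpha_i,\beta_i\in\F^*$ and $j_i,k_i<i$. It \emph{computes} the
forms~\eqref{eq: forms} if each of them is a nonzero scalar multiple of a
member of the list. The least $C$ for which there is such an algorithm is
$\cC(\Omega)$. This is the model of~\cite[Section~2.1]{KSW}.

\subsection{Normalization and parameters}
By a \emph{monomial} in $\xi_1,\ldots,\xi_r$ we mean an expression
$\xi_1^{e_1}\cdots\xi_r^{e_r}$ with nonnegative integer exponents and with
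coefficient $1$. In a sum of monomials, terms may be repeated and are counted
with multiplicity. The empty sum is $0$.

The next lemma is the usual observation that one constant per addition and
one per output suffice, compare~\cite[Proposition~6]{KS} and the proof
of~\cite[Lemma~3.4]{KSW}.

\begin{lemma}
\label{lem: parameters}
Let $r=\cC(\Omega)+m$. There are $\xi_1,\ldots,\xi_r\in\F$ such that each
entry of $\Omega$ is a sum of at most $2^r$ monomials in $\xi_1,\ldots,\xi_r$
with all exponents at most $1$.
\end{lemma}

\begin{proof}
Take an algorithm with $C=\cC(\Omega)$ additions. We rescale its forms one
after another, writing $u_i=\lambda_iv_i$ with $\lambda_i=1$ for $i\le0$ and
$\lambda_i=\alpha_i\lambda_{j_i}\ne0$ for $i\ge1$. With
$\xi_i=\beta_i\lambda_{k_i}/\lambda_i$ we then have
\[
v_i=v_{j_i}+\xi_iv_{k_i},\qquad i=1,\ldots,C.
\]
Thus step $i$ at most doubles the number of terms in a coefficient, and
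multiplies some of them by the new parameter $\xi_i$. By induction on
$i=0,\ldots,C$, every coefficient of every $v_j$ with $j\le i$ is a sum of at
most $2^i$ monomials in $\xi_1,\ldots,\xi_i$ with exponents at most $1$.
Finally, the $s$th form in~\eqref{eq: forms} is some $v_j$ multiplied by a
scalar, which we call $\xi_{C+s}$.
\end{proof}

\section{Proofs of Theorems~\ref{thm: KSW} and~\ref{thm: growth}}
\label{sec: proof}

\subsection{Outline}
Let $\Omega$ be as in Theorem~\ref{thm: growth}. Put
$\cS_0=\{0,1,\ldots,a_1-1\}$ and, for $\ell=1,\ldots,N$,
\begin{equation}
\label{eq: S}
\cS_\ell=\left\{c_0+c_1a_\ell+\cdots+c_{d-1}a_\ell^{d-1}:~
c_0,\ldots,c_{d-1}\in\cS_{\ell-1}\right\}.
\end{equation}
We count the elements of $\cS_N$
\begin{itemize}
\item by their digits, which gives the exact cardinality, see
Lemma~\ref{lem: digits};
\item by their expansions into monomials, which gives a smaller answer if an
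addition can be saved, see Lemma~\ref{lem: monomials}.
\end{itemize}

\subsection{Counting by digits}
The first count uses only the second inequality in~\eqref{eq: growth}.

\begin{lemma}
\label{lem: digits}
We have $\#\cS_N=a_1^{d^N}$.
\end{lemma}

\begin{proof}
Suppose that $\cS_{\ell-1}\subseteq[0,a_\ell)$, as is the case for $\ell=1$.
Then the $c_j$ in~\eqref{eq: S} are digits in base $a_\ell$, so that
\[
\#\cS_\ell=(\#\cS_{\ell-1})^d\qquad\text{and}\qquad
\cS_\ell\subseteq[0,a_\ell^d).
\]
For $\ell<N$ we have $a_\ell^d\le a_{\ell+1}$, and the induction continues.
Since $\#\cS_0=a_1$, the result follows.
\end{proof}

\subsection{Counting by monomials}
The second count uses the size of $a_1$ and the parameters of an algorithm.

\begin{lemma}
\label{lem: monomials}
If $\cC(\Omega)<m(n-1)$, then $\#\cS_N<a_1^{d^N}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem: parameters} provides $\xi_1,\ldots,\xi_r$ with
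$1\le r\le N-1$; in particular $N\ge2$. We claim that each element of
$\cS_\ell$ is a sum of fewer than $a_12^{Nd\ell}$ monomials in
$\xi_1,\ldots,\xi_r$ with exponents at most $\ell(d-1)$.

Indeed, $c\in\cS_0$ is the sum of $c$ copies of the monomial $1$. For
$\ell\ge1$, the power $a_\ell^j$ expands into at most $2^{Nj}$ monomials with
exponents at most $j$. Hence, on passing from $\cS_{\ell-1}$ to $\cS_\ell$, the
bound on the exponents grows by at most $d-1$, and the bound on the number of
terms is multiplied by at most $1+2^N+\cdots+2^{N(d-1)}<2^{Nd}$. This proves
the claim.

Now take $\ell=N$ and write $D=Nd=N^N$, so that
\[
D^{N-1}=d^N\qquad\text{and}\qquad a_1\ge2^{ND^2}.
\]
Each exponent has $D-N+1\le D-1$ possible values, so at most $(D-1)^{N-1}$
monomials are available. An element of $\cS_N$ is determined by the number of
times that each of them occurs in its expansion, and this number is a
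nonnegative integer less than $a_12^{ND}$. Therefore
\[
\#\cS_N\le\left(a_12^{ND}\right)^{(D-1)^{N-1}}
\le a_1^{(1+1/D)(D-1)^{N-1}}<a_1^{D^{N-1}}=a_1^{d^N},
\]
where the strict inequality holds because $(1+1/D)(D-1)<D$.
\end{proof}

\subsection{Concluding the proofs}
Lemmas~\ref{lem: digits} and~\ref{lem: monomials} exclude
$\cC(\Omega)<m(n-1)$, which proves Theorem~\ref{thm: growth}.

We turn to Theorem~\ref{thm: KSW}. If $N\le2$, then either $n=1$ and no
addition is needed, or there is a single form with two nonzero coefficients,
which needs exactly one. For $N\ge3$ we verify~\eqref{eq: growth}. Put
$B=N^{N^{N^2}}$. Since $N^2>2N+1$, we have
\[
a_1>B/2\ge2^{N^{N^2}-1}\ge2^{N^{2N+1}}.
\]
Moreover $N^{\ell N^{N^2+\ell N-\ell}}=B^{\ell d^\ell}$, and for $\ell=N$ this
number is $N^{N^{2N^2-N+1}}$. So, for $\ell=1,\ldots,N-1$, the hypotheses give
\[
a_\ell\le B^{\ell d^\ell+1}\le B^{(\ell+1)d^\ell}
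\qquad\text{and}\qquad
a_{\ell+1}\ge B^{(\ell+1)d^{\ell+1}}\ge a_\ell^d.
\]
Thus Theorem~\ref{thm: growth} applies. \qed

\section{Concluding remark}
\label{sec: remark}

Two strings of digits with the same expansion into monomials would give, on
subtraction, an annihilating polynomial with small coefficients. In this sense
Lemma~\ref{lem: monomials} is the box principle that underlies Siegel's lemma,
as applied in~\cite{Str,KS}, and Lemma~\ref{lem: digits} plays the part of the
Kronecker substitution, see~\cite[Appendix~B]{KSW}. Perron's theorem is not
needed because the entries have degree at most one in each parameter: the
value $d=N^{N-1}$, which that theorem supplies in~\cite{KSW}, appears here as
the positive solution of $d^N=(Nd)^{N-1}$.

Our entries are still double exponential in $N$, so the argument does not
answer the question in~\cite[Section~4]{KSW} about explicit examples of single
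exponential size.

\end{document}
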